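# On Flag-No-Square Triangulations of Stabilized 4-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** Every closed PL 4-manifold has a flag-no-square triangulation after connected sum with copies of $S^2\times S^2$ and $S^1\times S^3$.

The main step is a surgery that kills prescribed loops in a hyperbolic manifold tiled by regular simplices.

We also show that the size of a flag-no-square 4-manifold is linear in its Euler characteristic, and count such triangulations.

## Introduction

A flag simplicial complex with no induced 4-cycle is called *flag-no-square*, or *fns*. The finite ones are the nerves of word hyperbolic right-angled Coxeter groups [M]. Every closed manifold of dimension at most three has an fns triangulation [Dr, PS], and no closed manifold of dimension at least five has one [JS, PS].

Which 4-manifolds have one is an open problem; see [PS, Remark 4.4], [KNS, Problem 1.1] and, most recently, [HR]. Kopczyński, Pak and Przytycki [KPP] showed that the Euler characteristic is at least the number of vertices, which excludes $S^4$. Przytycki and Świątkowski [PS] obtained hyperbolic examples from the tiling $\{3,3,3,5\}$. Kalmanovich, Nevo and Sorcar [KNS] took connected sums of these and obtained the first non-aspherical examples.

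We solve the problem up to stabilization. **For every closed connected PL 4-manifold $X$ and every sufficiently large $k$, there is an $l$ such that**
$$X\ \#\ k(S^2\times S^2)\ \#\ l(S^1\times S^3)$$
**has an fns triangulation.** The ratio $l/k$ can be made arbitrarily small, and the threshold for $k$ is linear in the size of a triangulation of $X$ (Theorem 6.2). In particular, there are fns 4-manifolds with free fundamental group, and every signature occurs.

By [KPP], the summands $S^2\times S^2$ cannot be omitted. We do not know whether the summands $S^1\times S^3$ can, and the existence of a simply connected example remains open.

The proof extends the subdivision of [Dr, PS] to punctured 4-manifolds. This gives enough freedom to kill loops, at the cost of new punctures. Kielak's fibering theorem then provides large hyperbolic manifolds in which few loops need to be killed and many punctures can be closed.

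Finally, [KNS] bound the number of fns triangulations of certain manifolds of Euler characteristic $2k$ between $2^{\Omega(k\log k)}$ and $2^{O(k^{1.5}\log k)}$. We show that the lower bound is the correct one (Theorem 7.1).

## 1. Preliminaries on flag complexes

Complexes are locally finite, and manifolds and their triangulations are PL. We use [RS] for basic PL topology. A simplex is identified with its vertex set, and distances between vertices are measured in the 1-skeleton unless stated otherwise. We write $N(y)$ for the set of neighbours of $y$, and $G-C$ for the full subcomplex of $G$ on the vertices outside $C$. A *square* is an induced 4-cycle.

In an fns complex, the common neighbours of two non-adjacent vertices are pairwise adjacent.

**Definition.** A subcomplex $U\subset G$ is *convex* if it is full and, for every vertex outside $U$, its neighbours in $U$ are pairwise adjacent.

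For example, the closed star of a vertex in an fns complex is convex.

**Lemma 1.1.** *Let $G$ be a flag $n$-manifold without boundary and $\rho$ a non-empty simplex. Then $G-\rho$ is obtained from $G$ by removing the interior of an $n$-ball. Its boundary consists of the simplices whose vertices have a common neighbour in $\rho$.*

*Proof:* Use induction on $n$, and remove the vertices $u_1,u_2,\dots$ of $\rho$ in turn. The claim is clear for $u_1$.

For $j>1$, the link of $u_j$ in $G-\{u_1,\dots,u_{j-1}\}$ is $D=\operatorname{lk}(u_j)-\{u_1,\dots,u_{j-1}\}$, which is a ball by induction. By flagness, a simplex of $D$ lies in the current boundary exactly when it lies in $\partial D$. So the star of $u_j$ meets the boundary in $u_j*\partial D$. Removing $u_j$ is therefore an elementary shelling, which replaces this part of the boundary by $D$. $\square$

**Lemma 1.2.** *Let $G_1,G_2$ be fns complexes whose intersection $U$ is full in $G_2$. Assume that*

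(a) *two vertices of $U$ which are adjacent in $G_1$ and at distance at most 3 in $G_2$ are adjacent in $U$;*

(b) *if $x,y\in U$ are non-adjacent in $G_1$ and have a common neighbour in $G_2-U$, then every path $xzy$ in $G_1$ lies in $U$.*

*Then $G_1\cup G_2$ is fns.*

*Note:* Condition (a) holds if $U$ is full in $G_1$. Condition (b) holds if $U$ is convex in $G_2$.

*Proof:* A clique or a 4-cycle with no vertex in $G_2-U$ lies in $G_1$. A clique with such a vertex lies in $G_2$, by (a).

Let $wxzy$ be a 4-cycle with $w\in G_2-U$. If $x\notin U$, the path $ywxz$ lies in $G_2$, and by (a) so does the edge $zy$. The case $y\notin U$ is symmetric. If $x,y\in U$, then by (b) either $xy$ is an edge or the cycle lies in $G_2$. In every case the cycle has a diagonal. $\square$

**Lemma 1.3.** *In the situation of Lemma 1.2, let $G_1,G_2$ be 4-manifolds without boundary, and let $U$ be a 4-dimensional submanifold such that the complex $\partial U$ is fns. Then the 4-manifold*
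$$G_1\#_UG_2=(G_1\cup G_2)\setminus\operatorname{int}U$$
*is fns.*

*Proof:* A clique of $G_1\#_UG_2$ spans a simplex of $G_1\cup G_2$. If this simplex is in $U$, then its edges are in $\partial U$, so it is in $\partial U$ itself.

A 4-cycle has a diagonal in $G_1\cup G_2$. If the diagonal is interior to $U$, then both triangles it forms with the cycle are in $U$. The cycle then lies in $\partial U$ and has a diagonal there. $\square$

When $U$ is the star of a vertex, this is the *star-connected sum* of [KNS].

## 2. The hyperbolic tiling and its ends

Let $\mathcal T$ be the tiling $\{3,3,3,5\}$ of $\mathbb H^4$ by regular simplices. Its symmetry group is the Coxeter group $[5,3,3,3]$. Each triangle lies in five 4-simplices, and each vertex link is the boundary of the 600-cell.

**Lemma 2.1** (cf. [PS]). *The complex $\mathcal T$ is fns.*

*Proof:* Two edges at a vertex make the angle $\pi/5$ if they span a triangle of $\mathcal T$, and an angle of at least $\pi/3$ otherwise. Since the 600-cell is flag, so is $\mathcal T$.

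The hyperbolic cosine of the edge length is $c=2+\sqrt5$. Both diagonals of a square $xzyw$ would have hyperbolic length at least $d$, where $\cosh d=(c^2+1)/2$. Let $m$ be the midpoint of $xy$. Then $|mz|=|mw|\ge d/2$, and
$$c=\cosh|xm|\cosh|mz|\ge\cosh^2(d/2)=(c^2+3)/4 .$$
This is false for $c>3$. $\square$

Let $D_r\subset\mathcal T$ be the full subcomplex on the vertices within distance $r$ of a fixed vertex. Choose a compact convex polytope $\Pi$ containing $D_3$ in its interior. Fix $R\ge9$ such that $\Pi$ lies in the interior of $D_R$.

**Definition.** Let $G$ be an fns 4-manifold without boundary.

* A *patch* of $G$ is a full subcomplex identified with $D_R$, whose vertices in $D_{R-1}$ have no neighbours outside it.
* An *end* of $G$ is a full subcomplex identified with $\mathcal T-D_2$, whose vertices not in $D_3$ have no neighbours outside it.

Suppose $G$ is given with finitely many disjoint ends containing all but finitely many vertices. Cut each end along $\partial\Pi$ and fill in a ball. We call $G$ a *model* of the resulting closed manifold.

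Thus $\mathcal T$ is a model of $S^4$, and a model without ends is an fns triangulation.

**Lemma 2.2.** *Let $G$ be a model of a possibly disconnected manifold $X$. Choose an end, and a patch disjoint from all ends. Then there is a model, with one end fewer, of the manifold obtained from $X$ by removing balls at these two places and identifying the boundary spheres. The identification may have either orientation.*

*Proof:* Delete from the end the vertices outside $D_R$. Delete from the patch the vertices of $D_2$. Identify the two copies of $D_R-D_2$. Topologically this is a gluing along $\partial\Pi$, and a reflection of the patch changes its orientation.

Consider the layer of vertices at distance 6 from the centre. A clique or 4-cycle meeting this layer lies in a full subcomplex isomorphic to $D_8-D_3$. The complement of the layer is isomorphic to a full subcomplex of $G$. Hence the result is fns. $\square$

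We call this *closing an end in a patch*.

## 3. Blocks and prisms

Fix a 4-simplex $\sigma$ of $\mathcal T$ and a tetrahedron $\tau\subset\sigma$. Let $v\in\sigma$ and $v'$ be the two common neighbours of $\tau$. The *block* and the *prism* are
$$B=\mathcal T-\sigma,\qquad P=\mathcal T-(\tau\cup\{v,v'\}).$$

Let $\rho$ be $\sigma$ or $\tau$. The *carrier* of a vertex $y\notin\rho$ is $c(y)=\rho\setminus N(y)$. Adjacent vertices have nested carriers: if $u\in c(y)\setminus c(y')$ and $u'\in c(y')\setminus c(y)$, then $uy'yu'$ is a square.

For $\alpha\subset\rho$, let $\mathcal T_\alpha$ be the full subcomplex on the vertices with carrier contained in $\alpha$. Thus
$$\mathcal T_\alpha=\operatorname{lk}(\rho\setminus\alpha)-\alpha,$$
where $\operatorname{lk}(\emptyset)=\mathcal T$.

The permutations of $\rho$ act on $\mathcal T$ through the stabilizer of $\sigma$. A transposition $(u\,u')$ acts as the reflection in the bisector of $uu'$, so it fixes all common neighbours of $u$ and $u'$. A permutation fixing $\alpha$ pointwise therefore fixes $\mathcal T_\alpha$ pointwise. Consequently, every injection $\alpha\to\beta$ of subsets of $\rho$ induces a well defined embedding $\mathcal T_\alpha\to\mathcal T_\beta$, compatibly with composition.

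**Definition.** Let $Y$ be a simplicial complex with $\dim Y\le\dim\rho$. Replace each face of $Y$, including the empty one, by a copy of $\mathcal T_\alpha$, where $\alpha$ has the same cardinality as the face. Glue these copies by the above embeddings. The result is denoted by $Y^\rho$.

Every vertex of $Y^\rho$ has a carrier, which is a face of $Y$. For a subcomplex $Y_0\subset Y$, the complex $Y_0^\rho$ is the full subcomplex on the vertices with carriers in $Y_0$.

*Note:* For $\dim Y\le3$, the complex $Y^\sigma$ is the subdivision of Przytycki and Świątkowski, which extends that of Dranishnikov.

**Lemma 3.1.** *The complex $Y^\rho$ is fns. If $Y_0$ is full in $Y$, then $Y_0^\rho$ is convex in $Y^\rho$.*

*Proof:* The carriers of a clique form a chain. So the clique lies in one $\mathcal T_\alpha$ and spans a simplex.

Suppose $x$ has non-adjacent neighbours $y,z$. We claim that
$$c(x)\subset c(y)\cup c(z).$$
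This is clear unless $c(y),c(z)\subset c(x)$. In that case all three vertices lie in $\mathcal T_{c(x)}\subset\mathcal T$, and any $u\in c(x)\setminus(c(y)\cup c(z))$ would give a square $uyxz$ in $\mathcal T$.

The claim implies convexity. Suppose now that $xyx'z$ is a square, with $c(x)$ maximal among the four carriers. Then $c(x')\subset c(y)\cup c(z)\subset c(x)$. The square thus lies in $\mathcal T_{c(x)}$, which is impossible. $\square$

The vertices of $Y^\tau$ with empty carrier are $v$ and $v'$. The link of $v$ is $Y^\sigma$. The reflection in $\tau$ identifies the link of $v'$ with $Y^\sigma$ as well.

**Definition.** A *prismatic complex* is a cell complex $K=\Omega\cup(Y\times[0,1])$. Here $\Omega$ and $Y$ are finite simplicial complexes of dimensions at most 4 and 3. The product is attached by simplicial embeddings $i_0,i_1\colon Y\to\Omega$ whose images are at distance at least 3 in $\Omega$. We put
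$$K^*=\Omega^\sigma\cup(Y^\tau-\{v,v'\}),$$
where the links of $v$ and $v'$ are identified with $i_0(Y)^\sigma$ and $i_1(Y)^\sigma$.

Since carriers are nested along edges, subcomplexes at distance at least 3 in $\Omega$ give subcomplexes at distance at least 4 in $\Omega^\sigma$.

**Proposition 3.2.** *Let $K$ be a prismatic complex.*

(1) *$K^*$ is fns.*

(2) *$K^*$ is homeomorphic, cell by cell, to $K$ with one point removed from each open 4-cell. If $K$ is a closed 4-manifold, then $K^*$ is a model of $K$ with one end for each 4-cell.*

(3) *Let $K_0=\Omega_0\cup(Y_0\times[0,1])\subset K$, where $i_0^{-1}(\Omega_0)=i_1^{-1}(\Omega_0)=Y_0$. Then $K_0^*$ is full in $K^*$. If $\Omega_0$ is full in $\Omega$, then $K_0^*$ is convex.*

*Proof:* Apply Lemma 1.2 to $G_1=Y^\tau-\{v,v'\}$ and $G_2=\Omega^\sigma$, with $U$ the union of the two links. Vertices of $U$ at distance at most 3 in $G_2$ lie in the same link, say that of $v$. This link is full in $G_1$, which gives (a). A common neighbour in $G_1$ of two non-adjacent vertices of the link is adjacent to $v$, which gives (b). This proves (1).

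By Lemma 1.1, the complex assigned to a simplex of $\Omega$ is a ball of the same dimension, punctured in dimension 4. Its boundary is the union of the complexes assigned to the proper faces.

For a cell $\alpha\times[0,1]$, apply Lemma 1.1 to $\operatorname{lk}(\tau\setminus\alpha)-\alpha$, and then remove $v$ and $v'$. As in the proof of that lemma, each removal is a shelling. The two shellings are disjoint, since all common neighbours of $v,v'$ in $\mathcal T$ belong to $\tau$. Again we obtain a ball, punctured in dimension 4, with the required boundary.

Coning, cell by cell, gives the homeomorphism. The boundaries of $B$ and $P$ lie within distance 2 of a vertex of $\tau$, so each contains an end. This proves (2).

The vertices of $K_0^*$ in $\Omega^\sigma$ are those of $\Omega_0^\sigma$, and its vertices in $Y^\tau-\{v,v'\}$ are those of $Y_0^\tau-\{v,v'\}$. This gives fullness.

Let $\Omega_0$ be full, and let $x$ have non-adjacent neighbours $y,z\in K_0^*$. If the edges $xy,xz$ both lie in $\Omega^\sigma$, or both in $Y^\tau$, then $x\in K_0^*$ by Lemma 3.1. Otherwise $x\in i_j(Y)^\sigma$ for some $j$, and one edge, say $xy$, lies in $\Omega^\sigma$ with $c(y)\notin i_j(Y)$. Then $c(x)\subset c(y)\in\Omega_0$, so again $x\in K_0^*$. $\square$

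Taking $Y$ empty gives the following.

**Corollary 3.3.** *A closed 4-manifold triangulated with $t$ four-simplices has a model with $t$ ends.*

## 4. Inserting blocks into a hyperbolic manifold

**Definition.** A closed hyperbolic manifold $M=\mathcal T/\pi$, with $\pi<[5,3,3,3]$, is *wide* if every ball of radius $R$ in $\mathcal T$ maps isomorphically onto a full subcomplex of $M$.

Wide manifolds exist by residual finiteness, and they are fns.

Let $G$ be a wide manifold or $\mathcal T$, and let $A$ be a finite set of vertices. For each simplex $\rho\subset A$, including the empty one, put
$$C_\rho=\{u\in A:\rho\cup\{u\}\text{ is a simplex}\}.$$
Let $G_\emptyset=G$. For $\rho\ne\emptyset$, let $G_\rho$ be a copy of the universal cover $\mathcal T$ of $G$, with a chosen lift of $\rho$. We identify the balls of radius 3 about the vertices of $\rho$ with their lifts. The *sheet* of $\rho$ is $S_\rho=G_\rho-C_\rho$.

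If $\rho'=\rho\cup\{u\}\subset A$ is a simplex, then $\operatorname{lk}(u)-C_\rho=\operatorname{lk}(u)-C_{\rho'}$. Glue $S_\rho$ to $S_{\rho'}$ along this subcomplex, for all such pairs. Call the result $G_A$. The covering maps combine to a simplicial map $f\colon G_A\to G$.

*Remark:* The construction imitates the passage from a right-angled Coxeter group to the reflection subgroup associated with a convex union of chambers. Here the chambers are indexed by the simplices in $A$.

**Proposition 4.1.**

(1) *$G_A$ is a model of the same closed manifold as $G$, with one new end for each non-empty simplex in $A$. The map $f$ induces an isomorphism of fundamental groups.*

(2) *Each sheet embeds in $G_A$ as a full subcomplex, and different sheets share no 4-simplex.*

(3) *The sheets of different 4-simplices are disjoint.*

*Proof:* Use induction on $|A|$, for all $G$ at once. Choose $u\in A$, and lift $A'=A\cap N(u)$ to the link of a lift of $u$ in $\mathcal T$.

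The sheets $S_\rho$ with $u\notin\rho$ make up $G_{A\setminus\{u\}}-u$, where $u$ is taken in the sheet of $\emptyset$. Those with $u\in\rho$ make up $\mathcal T_{A'}-u$; here $\mathcal T_{A'}$ denotes the present construction applied to $\mathcal T$. In both complexes the link of $u$ is the union of the complexes $\operatorname{lk}(u)-C_\rho$, for $\rho\subset A'$, glued in the same way.

So $G_A$ is a star-connected sum of $G_{A\setminus\{u\}}$ with a model of $S^4$. By Lemma 1.3 and van Kampen's theorem, this proves (1). It also shows that no 4-simplices are identified.

Vertices are identified only if they have the same image in $G$. Those involved from $S_\rho$, for $\rho\neq\emptyset$, lie within distance 2 of each vertex of $\rho$, where the covering is an isomorphism of full subcomplexes. This gives (2).

Every identification of a vertex $y\in S_\rho$ preserves the set $\rho\setminus N(y)$. Suppose the sheets of 4-simplices $\sigma_1,\sigma_2$ share $y$. Then
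$$\sigma_1\setminus N(y)=\sigma_2\setminus N(y),$$
and this set contains some vertex $a$. The vertices of the symmetric difference of $\sigma_1$ and $\sigma_2$ are common neighbours of $a$ and $y$, so they are pairwise adjacent. Hence $\sigma_1\cup\sigma_2$ is a simplex, and $\sigma_1=\sigma_2$. $\square$

*Note:* The sheet of a 4-simplex is a block. If $\sigma_1,\sigma_2\subset A$ meet in a tetrahedron, the sheet of that tetrahedron is a prism. It joins the two blocks exactly as in Section 3.

## 5. Killing loops

The *dual graph* of $M$ has a vertex for each 4-simplex and an edge for each tetrahedron. Each triangle of $M$ determines a pentagon in it.

**Theorem 5.1.** *Let $M$ be a wide spin manifold. Let $\Gamma$ be a connected subgraph of its dual graph containing the pentagon of some triangle, and let $A$ be the set of vertices of the simplices of $\Gamma$. Then there is a model of a closed spin 4-manifold $X$ of signature zero such that*
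$$\pi_1X=\pi_1M/\langle\!\langle\pi_1\Gamma\rangle\!\rangle,\qquad\chi(X)=\chi(M)-2\chi(\Gamma).$$
*The number of its ends is bounded in terms of the size of $\Gamma$ alone. Every patch of $M$ at distance at least 2 from $A$ remains a patch, disjoint from the ends.*

We will use the fact that a PL triangulation of the boundary of a compact manifold extends over the manifold [Ar].

*Proof:* Orient the edges of $\Gamma$ so that three edges of the given pentagon point one way around it and two point the other way.

In $M_A$, the vertices and edges of $\Gamma$ have become blocks and prisms. A closed path in $\Gamma$ determines a loop running through the boundaries of these sheets. Its image under $f$ stays within distance 2 of the corresponding simplices, so it is homotopic to the original path. Thus, under the isomorphism $f_*$, the blocks and prisms realize the natural map $\pi_1\Gamma\to\pi_1M$.

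*Step 1: separating the prisms.* Let $Q$ be a triangulation of $\Delta^3\times[0,1]$ whose bottom and top are single tetrahedra $t_0,t_1$, at distance at least 3. Embed $Q$ in a 4-ball $D$ as a tube with $Q\cap\partial D=t_0\cup t_1$, and extend the triangulation over $D$. Then
$$L=D\cup(\partial D\times[0,1])\cup D$$
is a prismatic 4-sphere. It contains the cell $t_0\times[0,1]$, and also the ball
$$C=Q\cup(t_1\times[0,1])\cup Q,$$
which joins the bottom and top of that cell.

By Proposition 3.2, the prism $P=(t_0\times[0,1])^*$ is convex in $L^*$, its boundary is fns, and $P\cup C^*$ is full in $L^*$.

For each edge of $\Gamma$ in turn, take the sum with a new copy of $L^*$ along the prism of that edge. Such a sum adds no edges between old vertices and leaves the other blocks and prisms intact. The remaining prisms therefore stay full, and Lemma 1.3 applies each time. Each sum replaces a punctured ball by a punctured ball, so we obtain another model $G_1$ of $M$.

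Let $U\subset G_1$ be the union of the blocks of $\Gamma$ and the copies of $C^*$. The blocks are disjoint, and each $C^*$ meets $M_A$ only in its two copies of $t_0^*$. Hence $U=H^*$ for a prismatic complex
$$H=\Omega_0\cup(Y_0\times[0,1]).$$
Here $Y_0$ is a disjoint union of tetrahedra, one for each edge of $\Gamma$, and the interval factors follow the orientations of the edges. The complex $\Omega_0$ is a disjoint union of balls, one for each vertex of $\Gamma$. Each ball is a *central* 4-simplex with copies of $Q$ attached to some of its facets.

So $H$ is a handlebody with spine $\Gamma$. Its boundary is also a prismatic complex, and hence $\partial U$ is fns.

The complex $U$ need not be full in $G_1$. However, the blocks are full in $M_A$, and $P\cup C^*$ is full in $L^*$. It follows that

$(*)$ *an edge of $G_1$ with both endpoints in $U$ either lies in $U$ or joins the blocks of two different central simplices.*

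*Step 2: a second embedding of $H$.* The handlebody $H$ inherits an orientation and a spin structure from $M$. Write
$$S^1\times S^3=\Omega\cup(Y\times[0,1]),\qquad Y=S^3,\quad\Omega\cong S^3\times[1,2].$$
Embed $\Gamma$ with its vertices in $\Omega$, so that each edge crosses $Y\times[0,1]$ once, vertically and in the positive direction.

Since $H$ is orientable, this extends to an orientation preserving embedding of $H$. We choose it so that $Y_0\times[0,1]$ is embedded as a product, and $\Omega_0\subset\Omega$ meets $\partial\Omega$ exactly in the two copies of $Y_0$. Twisting a tube $Q$ by the non-trivial element of $\pi_1SO(3)$ changes the induced spin structure along the corresponding edge. We may therefore assume that the embedding preserves spin structures.

Extend the triangulation of $Y_0$ over $Y$, and then that of $\partial\Omega\cup\Omega_0$ over $\Omega$. Twice take the derived subdivision relative to $\Omega_0$. Both copies of $Y$ are subdivided in the same way, and $\Omega_0$ becomes full.

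The central simplices and the two components of $\partial\Omega$ are now pairwise at distance at least 3 in $\Omega$. Indeed, the first subdivision makes them non-adjacent. After the second, a path of length two between two of them would give a path of length at most two between them within $\Omega_0$. This is excluded by the choice of $Q$.

We obtain a prismatic complex $K\cong S^1\times S^3$ containing $H$. Put $G_2=K^*$.

*Step 3: the sum.* By Proposition 3.2, $U$ is convex in $G_2$. A path of length at most 3 in $G_2$ that starts in the block of a central simplex reaches neither $(\partial\Omega)^\sigma$ nor another such block. Together with $(*)$, this gives condition (a) of Lemma 1.2.

By Lemma 1.3, $G_1\#_UG_2$ is a model of
$$X=(M\setminus\operatorname{int}H)\cup_{\partial H}\big((S^1\times S^3)\setminus\operatorname{int}H\big).$$
The two spin structures agree on $H$, so $X$ is spin. Hyperbolic 4-manifolds have signature zero, and so does $H$. By Novikov additivity, so does $X$. The formula for $\chi(X)$ is immediate.

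By general position, removing $H$ does not change either fundamental group, and $\pi_1\partial H=\pi_1\Gamma$. Hence $\pi_1X$ is the pushout of
$$\pi_1M\longleftarrow\pi_1\Gamma\longrightarrow\mathbb Z,$$
where the right-hand map counts edges with signs. The chosen pentagon is trivial in $\pi_1M$ and maps to $\pm1$. So $\mathbb Z$ dies in the pushout, which is therefore $\pi_1M/\langle\!\langle\pi_1\Gamma\rangle\!\rangle$.

For a given size of $\Gamma$ there are finitely many possibilities for $H$ with its orientation and spin structure. Fixing one $K$ for each bounds the number of ends. Finally, nothing was changed at vertices of $M$ at distance at least 2 from $A$. $\square$

## 6. Stabilization

We use three known results.

* A closed hyperbolic manifold has a stably parallelizable, hence spin, finite cover [S].
* An infinite finitely generated virtually RFRS group with vanishing first $\ell^2$-Betti number has a finite index subgroup that maps onto $\mathbb Z$ with finitely generated kernel [Ki]. This applies to $[5,3,3,3]$: it is virtually RFRS by [HW] and [A], and its first $\ell^2$-Betti number vanishes by [Do].
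* Two closed connected spin 4-manifolds with isomorphic free fundamental groups and equal signatures become diffeomorphic after connected sum with suitable numbers of copies of $S^2\times S^2$. This is the stable classification of [Kr], since the signature is injective on $\Omega_4^{\rm Spin}(BF)$ for a free group $F$. The PL and smooth categories agree in dimension four.

**Theorem 6.1.** *For every $\varepsilon>0$ there is a closed connected spin fns 4-manifold $Z$ of signature zero whose fundamental group is free of rank at most $\varepsilon\,b_2(Z)/2$. It can be chosen with $\chi(Z)>2$ and with two disjoint patches.*

*Proof:* After passing to finite covers, we find a wide spin manifold $M_1$ and an epimorphism $\pi_1M_1\to\mathbb Z$ with finitely generated kernel $\Lambda$. Let $M_n$ and $M_\infty$ be the corresponding $n$-fold and infinite cyclic covers.

Choose a finite connected subgraph $\Gamma$ of the dual graph of $M_\infty$ that contains the pentagon of a triangle and is such that $\pi_1\Gamma\to\Lambda$ is onto. For large $n$ it embeds in the dual graph of $M_n$. Theorem 5.1 gives a model of a manifold $X_n$ with
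$$\pi_1X_n=\pi_1M_n/\Lambda\cong\mathbb Z .$$

The number $m_n$ of its ends is bounded independently of $n$. The number of disjoint patches tends to infinity with $n$. So for large $n$ we can close all the ends in patches, preserving orientability, with two patches to spare. This gives an fns triangulation of
$$Z=X_n\ \#\ m_n(S^1\times S^3).$$
Its fundamental group is free of bounded rank $m_n+1$. On the other hand, $\chi(Z)=n\chi(M_1)+O(1)$, and $\chi(M_1)>0$ by the Gauss–Bonnet formula. Thus $b_2(Z)$ tends to infinity. $\square$

**Theorem 6.2.** *For every $\varepsilon>0$ there is a constant $c$ with the following property. Let $X$ be a closed connected PL 4-manifold triangulated with $t$ four-simplices. For every $k\ge ct$ there is $l\le\varepsilon k$ such that*
$$X\ \#\ k(S^2\times S^2)\ \#\ l(S^1\times S^3)$$
*has an fns triangulation.*

*Proof:* Write $S=S^2\times S^2$ and $T=S^1\times S^3$. Take $Z$ from Theorem 6.1, with $b_2(Z)=2a$ and $b_1(Z)=b\le\varepsilon a$. By the stable classification, there is $j_0$ such that
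$$Z\ \#\ jS\cong(a+j)S\ \#\ bT\qquad\text{for all }j\ge j_0 .$$
This holds for either orientation of $Z$.

Write $k=j+sa$ with $j_0\le j<j_0+a$. The manifold $X\#jS$ has a triangulation with $t+O(1)$ four-simplices. By Corollary 3.3, it has a model with that many ends. If $c$ is large, this number is at most $s$.

Close each end in a patch of a separate copy of $Z$. Then add further copies of $Z$ by star-connected sums at centres of patches, until there are $s$ copies. We obtain an fns triangulation of
$$X\ \#\ jS\ \#\ sZ\cong X\ \#\ (j+sa)S\ \#\ sbT,$$
and $sb\le\varepsilon k$. $\square$

**Corollary 6.3.**

(1) *For every finitely presented group $\pi$ there is a free group $F$ of finite rank such that $\pi*F$ is the fundamental group of a closed fns 4-manifold.*

(2) *For every integer $q$, every sufficiently large integer congruent to $q$ modulo 2 is the Euler characteristic of a closed oriented fns 4-manifold of signature $q$.*

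*Proof:* For (1), apply Theorem 6.2 to a 4-manifold with fundamental group $\pi$.

For (2), take $X$ of signature $q$. As above, $X\#jS\#sZ$ has an fns triangulation for each $j\ge0$ and all large $s$. Its Euler characteristic is $\chi(X)+2j+s(\chi(Z)-2)$, and finitely many values of $j$ cover the required residues. $\square$

*Remark:* By the same argument, a single simply connected spin fns manifold of signature zero with two disjoint patches would give Theorem 6.2 with $l=0$.

## 7. Counting triangulations

Let $f_i$ denote the number of $i$-simplices.

**Theorem 7.1.** *There is a constant $c$ such that every closed fns 4-manifold $G$ has at most $c\,\chi(G)$ simplices. Consequently, there are at most $2^{O(k\log k)}$ such complexes of Euler characteristic $k$, up to isomorphism.*

The *degree* of a simplex of codimension two is the length of its link. In an fns manifold it is at least 5. Let $e(G)$ be the sum of $\deg-5$ over all such simplices.

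**Lemma 7.2.** *There is a constant $c_0$ such that every fns 3-sphere $\Sigma$ has at most $c_0(1+e(\Sigma))$ vertices.*

*Proof:* Call an edge *singular* if its degree exceeds 5, and call its endpoints singular as well. By Euler's formula, a vertex has $12+\sum(\deg-5)$ neighbours, the sum being over its edges. So a non-singular vertex has 12 neighbours, and the valences of the singular vertices add up to at most $26e(\Sigma)$.

Make every tetrahedron a regular spherical one with dihedral angle $2\pi/5$. Away from the closed singular edges, $\Sigma$ is locally isometric to the unit sphere. If there are no singular edges, then $\Sigma$ is the boundary of the 600-cell.

Otherwise, a shortest path from a vertex to the singular edges is a minimizing geodesic in a region of curvature 1. Its length is thus at most $\pi$. Barycentric coordinates are Lipschitz with a universal constant, so the cover by open vertex stars has a universal Lebesgue number. Every vertex is therefore joined to a singular vertex by an edge path of length at most a universal constant $r$. A shortest such path has only its last vertex singular. Hence $f_0(\Sigma)\le(2+26\cdot12^r)\,e(\Sigma)$. $\square$

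*Proof of Theorem 7.1:* We begin with the count of [KPP]. We have $2f_3=5f_4$, and Euler's formula for the edge links gives $2f_1=3f_2-5f_4$. Hence $\chi=f_0-f_2/2+f_4$, and
$$e(G)=10f_4-5f_2=10(\chi-f_0).$$
In particular, $f_0\le\chi$.

Each triangle appears as an edge of the same degree in three vertex links. By Lemma 7.2,
$$2f_1=\sum_x f_0(\operatorname{lk}x)\le c_0\big(f_0+3e(G)\big)\le30c_0\,\chi .$$
The identities above then bound $f_2,f_3,f_4$ linearly in $\chi$.

A flag complex is determined by its graph. There are $2^{O(k\log k)}$ graphs with at most $k$ vertices and $O(k)$ edges. $\square$

Together with the lower bound of [KNS], this shows that their manifolds $M_{2k}$ have $2^{\Theta(k\log k)}$ fns triangulations.
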